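\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}
\numberwithin{equation}{section}

\newcommand{\bfk}{{\bf k}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\Mlt}{\mathrm{Mlt}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\lev}{\mathrm{lev}}

\begin{document}

\title[The restricted Burnside problem for quasigroups]{Levels of trees, multiplication groups and the restricted Burnside problem for quasigroups}
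\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper treats the restricted Burnside problem for quasigroups and loops on which no associativity condition is imposed, the exponent being that of the multiplication group. For a prime power $e$, the order of a finite $m$-generated quasigroup whose multiplication group has exponent $e$ is proved to be bounded in terms of $m$ and $e$. The same is proved for finite nilpotent loops and every $e$. The main step shows that an identity among multiplication operators bounds the Strahler number of the monomials needed to span an algebra. This step also gives a theorem of Kurosh type for arbitrary nonassociative algebras.
\end{abstract}

\keywords{restricted Burnside problem, quasigroup, loop, multiplication group, binary tree, Strahler number, polynomial identity}

\maketitle

\tableofcontents

\section{Introduction}

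The restricted Burnside problem asks whether the order of a finite group is bounded in terms of its exponent and its number of generators. It was solved for prime exponents by Kostrikin~\cite{Ko} and for prime power exponents by Zelmanov~\cite{Ze1,Ze2}. The other exponents follow from the reduction theorem of Hall and Higman~\cite{HH} and the classification of finite simple groups. The problem has also been studied for loops. Commutative Moufang loops are covered by the Bruck--Slaby theorem~\cite{Br2}. Moufang loops of prime exponent were treated by Grishkov~\cite{Gr} and Nagy~\cite{Na}, and those of exponent $p^n$ with $p>3$ by Grishkov, Sabinina and Zelmanov~\cite{GSZ}. All these results on loops depend on the Moufang identity.

For a general loop or quasigroup $Q$, the orders of the elements carry too little information. For instance, there are arbitrarily large finite $3$-generated Steiner loops~\cite{Do}, although all their translations have order at most two. A stronger invariant is the exponent of the \emph{multiplication group} $\Mlt(Q)$, the permutation group generated by the translations $L_x\colon y\mapsto xy$ and $R_x\colon y\mapsto yx$. When $Q$ is a group, this is the usual exponent. So the problem takes the following form:
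\begin{quote}
\emph{Is the order of a finite $m$-generated quasigroup $Q$ bounded in terms of $m$ and the exponent of $\Mlt(Q)$?}
\end{quote}
We have not found the question in print in this generality, and we know of no earlier positive answer that does without an identity of associative type. It is not a formal consequence of the theorem on groups, since the number of generators of $\Mlt(Q)$ is not bounded in terms of $m$. Both kinds of translations matter: the answer is negative if only the group generated by the left translations is considered. Examples of both phenomena are given in the Appendix.

\smallskip

We answer the question affirmatively for {\bf all finite quasigroups when the exponent is a prime power}, and for {\bf all finite nilpotent loops when the exponent is arbitrary} (Theorem~\ref{thm:main}). The first statement extends Zelmanov's theorem, which we use, from groups to arbitrary quasigroups. We do not settle the case of non-nilpotent loops and other quasigroups whose exponent has several prime divisors.

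The proof builds $Q$ from a generating set $Y$ in rounds. In each round, the translations by the elements found so far generate a group, and this group is applied to $Y$:
$$
S_0=Y,\qquad G_k=\langle L_s,R_s\mid s\in S_k\rangle,\qquad S_{k+1}=G_k\,Y .
$$
By the theorem on groups, each round produces a set of bounded size. The issue is the number of rounds. We show that if $\Mlt(Q)$ has prime power exponent $q$, then
$$
Q=S_{q+1}
$$
for a slightly enlarged $Y$. This bound on the number of rounds is sharp up to an additive constant when $q$ is a power of two.

To obtain it, we read a nonassociative monomial along a path from its root to a leaf, as a product of multiplication operators applied to that leaf. The number of rounds is then measured by the Strahler number of the tree, which we call its {\bf level}. Comparing the readings along different paths, we prove that an identity of degree $d$ on a suitable Lie algebra of multiplication operators makes the monomials of level greater than $d+1$ redundant. This holds for algebras over any field.

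Several of the tools are classical. The Strahler number is the register function of~\cite{FRV}. The Lie algebra of a filtered group is that of Lazard~\cite{La}, and the linearization of the exponent law is a standard step in the Burnside problem for groups~\cite{VL}. Filtrations of loop algebras by powers of the augmentation ideal were studied by Mostovoy and P\'erez-Izquierdo~\cite{MP}. Our contradiction with an identity is a staircase argument, in the tradition of Shirshov's height theorem~\cite{Shi} and of its versions for Lie algebras~\cite{Ra} and for algebras close to associative ones~\cite{Be}.

\smallskip

The paper is organized as follows. Section~\ref{sec:level} defines levels and bounds them for graded algebras. Section~\ref{sec:gr} attaches a graded algebra to a finite quasigroup and deduces the bound on the number of rounds. Section~\ref{sec:rbp} applies this bound to the restricted Burnside problem. Section~\ref{sec:kurosh} gives the application to nonassociative algebras. The Appendix contains the examples.

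\section{The levels of a graded algebra}\label{sec:level}

We begin with the level of a binary tree and use it to filter a graded algebra and its multiplication operators. We then study the linear forms annihilated by the operators of low level, and use them to bound the level of the algebra. An \emph{algebra} is a vector space over a field $\bfk$ with a bilinear product. It need not be associative or unital.

\subsection{The level of a tree}

\begin{defn}
By a {\bf tree} we mean a planar binary rooted tree. It is either a single leaf or the grafting $\tau\vee\tau'$ of two trees.
\begin{enumerate}
\item The {\bf level} of a leaf is $0$, and
$$
\lev(\tau\vee\tau')=\begin{cases}
\max(\lev(\tau),\lev(\tau')), & \lev(\tau)\neq\lev(\tau'),\\
\lev(\tau)+1, & \lev(\tau)=\lev(\tau').
\end{cases}
$$
\item A path from the root to a leaf enters one of the two subtrees at each internal vertex that it meets. The subtrees that it does not enter are its {\bf side trees}.
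\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:path}
Let $k\geq0$. A tree has level at most $k+1$ if and only if it has a path from the root to a leaf whose side trees all have level at most $k$.
\end{lemma}

\begin{proof}
If $\lev(\tau\vee\tau')\leq k+1$, then one of $\tau,\tau'$ has level at most $k$ and the other has level at most $k+1$. The converse also holds. Now use induction on the number of leaves.
\end{proof}

Suppose that the leaves of a tree are labeled by elements of an algebra. The tree then has a {\bf value}, obtained by multiplying the labels. For any path from the root to a leaf, this value is obtained from the label of the leaf by applying one operator $L_u$ or $R_u$ for each side tree, where $u$ is the value of that side tree.

\subsection{Multiplication operators}

For the rest of this section, $A=\bigoplus_{n\geq0}A_n$ is a graded algebra generated by $A_0$ and a subset $X\subseteq A_1$. We put $A_+=\bigoplus_{n\geq1}A_n$. The operators $L_u$ and $R_u$ are regarded as operators on the ideal $A_+$.

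\begin{defn}
Let $k\geq0$.
\begin{enumerate}
\item A {\bf monomial} is a tree with leaves labeled by elements of $A_0\cup X$. We let $A^{(k)}$ be the span of the values of the monomials of level at most $k$. It is a graded subspace, and we put $A^{(k)}_+=A^{(k)}\cap A_+$.
\item We let $M_k$ be the unital subalgebra of $\End(A_+)$ generated by the $L_u$ and $R_u$ with $u\in A^{(k)}$. It is graded, and $M_k=M_\circ\oplus M_k^+$. Here $M_k^+$ is the part of positive degree, and $M_\circ$ is the unital algebra generated by the $L_u$ and $R_u$ with $u\in A_0$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item\label{it:stable} We have $M_kA_+^{(k+1)}\subseteq A_+^{(k+1)}$ for $k\geq0$.
\item\label{it:low} We have $A_0\oplus A_1\subseteq A^{(1)}$.
\item\label{it:prod} For $n\geq2$, the space $A_n$ is spanned by elements $\mu(uv)$, where $\mu\in M_\circ$ and $u,v$ are values of monomials of positive degree.
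\item\label{it:gen} The space $M_k^+$ is spanned by $(M_k^+)^2$ and the operators $\mu L_u\mu'$ and $\mu R_u\mu'$, where $\mu,\mu'\in M_\circ$ and $u\in A_+^{(k)}$ is homogeneous.
\end{enumerate}
\end{lemma}

\begin{proof}
Item~(\ref{it:stable}) follows from Lemma~\ref{lem:path}. In a monomial of degree one, the side trees of the path to the leaf of degree one have values in $A_0$. Thus $A_1$ is spanned by $M_\circ X$, which gives~(\ref{it:low}). For~(\ref{it:prod}), start at the root and move into the subtree of positive degree as long as the other subtree has degree zero. For~(\ref{it:gen}), note that a product of homogeneous generators of $M_k$ lying in $M_k^+$ has either one factor of positive degree or at least two.
\end{proof}

\begin{defn}\label{de:adapted}
Let $\fg=\bigoplus_{n\geq1}\fg^n$ be a Lie subalgebra of $\End(A_+)$, where $\fg^n$ consists of operators of degree $n$. Put $\fg_k=\fg\cap M_k$.
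\begin{enumerate}
\item We call $\fg$ {\bf adapted} if, for all $k\geq0$,
\begin{equation}\label{eq:adapted}
M_k^+=\fg_kM_\circ+(M_k^+)^2 .
\end{equation}
\item A {\bf weak identity} of degree $d\geq1$ for $\fg$ is a nonzero multilinear associative polynomial $f(z_1,\dots,z_d)$ such that $f(\gamma_1,\dots,\gamma_d)=0$ in $\End(A_+)$ for all $\gamma_1,\dots,\gamma_d\in\fg$.
\end{enumerate}
\end{defn}

The $\fg_k$ form an increasing chain of graded Lie subalgebras. If $\fg$ is adapted, then Eq.~\eqref{eq:adapted} and induction on the degree give
\begin{equation}\label{eq:right}
M_k^+=\fg_kM_k .
\end{equation}

\begin{exam}\label{ex:lie}
If $A_0=0$, then the Lie algebra generated by all the $L_u$ and $R_u$ is adapted, by Lemma~\ref{lem:basic}(\ref{it:gen}).
\end{exam}

\subsection{Invariant forms}

Fix an adapted Lie algebra $\fg$. A linear form $\psi$ on $A_+$ has {\bf degree} $n$ if it vanishes on $A_i$ for all $i\neq n$. Operators act on forms on the right, by composition. An operator of degree $j$ lowers the degree of a form by $j$, and annihilates the forms of degree at most $j$.

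\begin{defn}
A form $\psi$ is {\bf $k$-invariant} if it is nonzero, homogeneous of degree at least two, and satisfies $\psi M_k^+=0$.
\end{defn}

By Eq.~\eqref{eq:right}, the last condition is equivalent to $\psi\fg_k=0$. A $k$-invariant form is $j$-invariant for all $j\leq k$.

\begin{lemma}\label{lem:exist}
\begin{enumerate}
\item\label{it:exist} If $A\neq A^{(k+1)}$, then there is a $k$-invariant form.
\item\label{it:max} No form is $k$-invariant for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:exist}) Let $n$ be the least integer with $A_n\not\subseteq A^{(k+1)}$. Then $n\geq2$ by Lemma~\ref{lem:basic}(\ref{it:low}). Choose a nonzero form $\psi$ of degree $n$ which vanishes on $A_+^{(k+1)}$. By the minimality of $n$ and Lemma~\ref{lem:basic}(\ref{it:stable}), the part of degree $n$ of $M_k^+A_+$ lies in $A^{(k+1)}$. Hence $\psi M_k^+=0$.

(\ref{it:max}) By Lemma~\ref{lem:basic}(\ref{it:prod}), a nonzero form $\psi$ of degree at least two satisfies $\psi\mu L_u\neq0$ for some $\mu\in M_\circ$ and some value $u$ of a monomial of positive degree. We have $\mu L_u\in M_k^+$ for large $k$.
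\end{proof}

The next lemma is the place where two paths in the same monomial are compared.

\begin{lemma}\label{lem:descent}
Let $k\geq1$, and let $\psi$ be $k$-invariant but not $(k+1)$-invariant. Then there is a homogeneous $\gamma\in\fg_{k+1}$ such that $\psi\gamma$ is $(k-1)$-invariant.
\end{lemma}

\begin{proof}
Let $j\geq1$ be the least degree in which $M_{k+1}^+$ does not annihilate $\psi$. Then $\psi$ is annihilated by the part of degree $j$ of $(M_{k+1}^+)^2$. By Eq.~\eqref{eq:adapted}, there is $\gamma_0\in\fg_{k+1}$ of degree $j$ with $\psi\gamma_0\neq0$.

We claim that $\psi\gamma_0$ vanishes on $A_+^{(k)}$. By Lemma~\ref{lem:basic}(\ref{it:gen}), it is a linear combination of forms $\psi\mu L_u\mu'$ and $\psi\mu R_u\mu'$ with $\mu,\mu'\in M_\circ$ and $u\in A_j$. Let $c\in A_+^{(k)}$ and put $c'=\mu'c$. Since $k\geq1$, Lemma~\ref{lem:basic}(\ref{it:stable}) gives $c'\in A_+^{(k)}$. Thus $\mu R_{c'}\in M_k^+$, and
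$$
(\psi\mu L_u\mu')(c)=(\psi\mu)(uc')=(\psi\mu R_{c'})(u)=0 .
$$
The forms $\psi\mu R_u\mu'$ are treated in the same way. This proves the claim.

Now choose homogeneous elements $\eta_1,\dots,\eta_r\in\fg_{k-1}$, with $r\geq0$ as large as possible, such that
$$
\psi':=\psi\gamma_0\eta_1\cdots\eta_r\neq0 .
$$
A largest $r$ exists because each $\eta_i$ lowers the degree. By maximality, $\psi'\fg_{k-1}=0$. The $\eta_i$ preserve $A_+^{(k)}$, so $\psi'$ vanishes on $A_+^{(k)}$, which contains $A_1$. Hence $\psi'$ has degree at least two, and it is $(k-1)$-invariant. Finally, $\psi\eta_i=0$ for all $i$. Therefore $\psi'=\psi\gamma$ for
$$
\gamma=[\cdots[[\gamma_0,\eta_1],\eta_2],\dots,\eta_r]\in\fg_{k+1}. \qedhere
$$
\end{proof}

\subsection{A bound on the level}

\begin{theorem}\label{thm:level}
If $A$ has an adapted Lie algebra with a weak identity of degree $d$, then $A=A^{(d+1)}$.
\end{theorem}

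\begin{proof}
Suppose not. By Lemma~\ref{lem:exist}(\ref{it:exist}), we can choose a $d$-invariant form $\psi_0$ of least possible degree. By Lemma~\ref{lem:exist}(\ref{it:max}), there is a largest $k\geq d$ such that $\psi_0$ is $k$-invariant. Lemma~\ref{lem:descent} gives a $(k-1)$-invariant form of smaller degree, so $k-1<d$. Thus $\psi_0$ is not $(d+1)$-invariant.

We construct homogeneous elements $\gamma_i\in\fg_{d-i+2}$, for $1\leq i\leq d$, such that the forms $\psi_i=\psi_0\gamma_1\cdots\gamma_i$ satisfy
\begin{equation}\label{eq:stair}
\psi_i \text{ is $(d-i)$-invariant but not $(d-i+1)$-invariant.}
\end{equation}
This holds for $i=0$. Suppose that $1\leq i\leq d$ and that $\gamma_1,\dots,\gamma_{i-1}$ have been chosen. By Lemma~\ref{lem:descent} with $k=d-i+1$, there is a homogeneous $\gamma_i\in\fg_{d-i+2}$ such that $\psi_{i-1}\gamma_i$ is $(d-i)$-invariant. We choose such a $\gamma_i$ \emph{of largest possible degree}.

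Suppose that $\psi_i$ were $(d-i+1)$-invariant. For $i=1$, this contradicts the choice of $\psi_0$. For $i\geq2$, the form $\psi_{i-2}$ is $(d-i+2)$-invariant, so $\psi_{i-2}\gamma_i=0$. Hence
$$
\psi_i=\psi_{i-2}[\gamma_{i-1},\gamma_i],\qquad [\gamma_{i-1},\gamma_i]\in\fg_{d-i+3}.
$$
The commutator has larger degree than $\gamma_{i-1}$, which contradicts the choice of $\gamma_{i-1}$. This proves Eq.~\eqref{eq:stair} and completes the construction.

After renaming the variables and rescaling, the weak identity reads
$$
f=z_1\cdots z_d+\sum_{\pi\neq\mathrm{id}}c_\pi z_{\pi(1)}\cdots z_{\pi(d)} .
$$
Let $\pi\neq\mathrm{id}$, and let $i$ be the least index with $\pi(i)\neq i$. Then $\pi(i)>i$, so $\gamma_{\pi(i)}\in\fg_{d-i+1}$. By Eq.~\eqref{eq:stair}, we have $\psi_{i-1}\gamma_{\pi(i)}=0$. It follows that
$$
0=\psi_0f(\gamma_1,\dots,\gamma_d)=\psi_d\neq0,
$$
a contradiction.
\end{proof}

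\section{The graded algebra of a finite quasigroup}\label{sec:gr}

In this section we attach a graded algebra to a finite quasigroup with a suitable congruence. We show that the multiplication group provides an adapted Lie algebra, and that its exponent provides a weak identity. Theorem~\ref{thm:level} then bounds the number of rounds needed to generate the quasigroup.

\subsection{Congruences and rounds}

A {\bf quasigroup} is a nonempty set with a product whose translations are all bijective. A {\bf loop} is a quasigroup with an identity element. In a finite quasigroup, every nonempty subset closed under the product is a subquasigroup. Likewise, every equivalence relation compatible with the product is a congruence, and the quotient is a quasigroup. So the divisions play no role for finite quasigroups.

\begin{defn}
Let $p$ be a prime. A congruence $\theta$ on a finite quasigroup $Q$ is a {\bf $p$-congruence} if $\Mlt(Q)$ has a normal $p$-subgroup which contains $L_xL_y^{-1}$ and $R_xR_y^{-1}$ whenever $x\mathrel\theta y$.
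\end{defn}

\begin{exam}\label{ex:kernel}
If the kernel of $\Mlt(Q)\to\Mlt(Q/\theta)$ is a $p$-group, then $\theta$ is a $p$-congruence. In particular, if $\Mlt(Q)$ is a $p$-group, then the congruence with a single class is a $p$-congruence.
\end{exam}

For the rest of this section we fix the following data:
\begin{itemize}
\item a finite quasigroup $Q$, with $G=\Mlt(Q)$, and a $p$-congruence $\theta$ on $Q$;
\item a power $q$ of $p$ such that $g^q=1$ for every $g\in G$ of $p$-power order;
\item a set $T$ of representatives of the classes of $\theta$, the representative of $x$ being denoted by $t(x)$;
\item a generating set $Y$ of $Q$ which contains $T$ and $TT$.
\end{itemize}
As in the Introduction, we put
\begin{equation}\label{eq:rounds}
S_0=Y,\qquad G_k=\langle L_s,R_s\mid s\in S_k\rangle,\qquad S_{k+1}=G_kY .
\end{equation}

\subsection{The filtration}

Let $\Lambda=\FF_pQ$ be the algebra with basis $Q$ whose product extends that of $Q$.

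\begin{defn}
A {\bf word} is a tree in which each leaf is labeled either by an element of $T$, and has weight $0$, or by an element $y-t(y)$ with $y\in Y\setminus T$, and has weight $1$. The {\bf weight} of a word is the sum of the weights of its leaves. We let $\Lambda^n$ be the span of the values of the words of weight at least $n$.
\end{defn}

\begin{lemma}\label{lem:filt}
\begin{enumerate}
\item\label{it:filt} We have $\Lambda^0=\Lambda$, $\Lambda^i\Lambda^j\subseteq\Lambda^{i+j}$ and $\Lambda=\FF_pT+\Lambda^1$.
\item\label{it:nil} We have $\Lambda^n=0$ for large $n$.
\item\label{it:val} The value of a word of level at most $k$ lies in $\FF_pS_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:filt}) The second assertion is clear. Since $y=t(y)+(y-t(y))$, the subalgebra $\Lambda^0$ contains $Y$, so it equals $\Lambda$. The subspace $\FF_pT+\Lambda^1$ contains $Y$. It is a subalgebra, because $\Lambda^1$ is an ideal and $TT\subseteq Y$. Hence it also equals $\Lambda$.

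(\ref{it:nil}) Let $D$ be a normal $p$-subgroup of $G$ as in the definition of a $p$-congruence. The ideal $\fa$ of $\FF_pG$ generated by the $g-1$ with $g\in D$ is nilpotent, say $\fa^N=0$. The space $\Lambda^1$ lies in the kernel of $\Lambda\to\FF_p[Q/\theta]$, which is spanned by the $x-y$ with $x\mathrel\theta y$. Since $L_x-L_y=(L_xL_y^{-1}-1)L_y$, and likewise on the right, the operators $L_u$ and $R_u$ with $u\in\Lambda^1$ are induced by elements of $\fa$.

In a word of weight at least $2^N$, follow a path which always enters a subtree of largest weight. At each step at least half of the weight remains, and all of it remains if the side tree has weight zero. So at least $N$ side trees have positive weight, and the value lies in $\fa^N\Lambda=0$.

(\ref{it:val}) This is clear for $k=0$. By Lemma~\ref{lem:path} and induction, the value of a word of level at most $k+1$ lies in $(\FF_pG_k)(\FF_pY)=\FF_pS_{k+1}$.
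\end{proof}

We now consider the graded algebra
$$
A=\bigoplus_{n\geq0}A_n,\qquad A_n=\Lambda^n/\Lambda^{n+1}.
$$
For a word $u$ of weight $n$, we write $u$ also for its value, and $\bar u$ for the class of this value in $A_n$. The algebra $A$ is generated by $A_0$ and the set $X$ of classes of the $y-t(y)$, so the notation of Section~\ref{sec:level} applies. Since $A_0$ is spanned by the classes of the elements of $T$, the space $A^{(k)}$ is spanned by the $\bar u$ for the words $u$ of level at most $k$.

\subsection{The Lie algebra of the multiplication group}

For $n\geq0$, let $E^n$ be the space of operators on $\Lambda$ which map $\Lambda^i$ into $\Lambda^{i+n}$ for all $i\geq0$. Such an operator $\varphi$ induces an operator $\sigma_n(\varphi)$ of degree $n$ on $A_+$. We have
$$
\sigma_n(E^{n+1})=0,\qquad \sigma_{a+b}(\varphi\varphi')=\sigma_a(\varphi)\sigma_b(\varphi')\quad(\varphi\in E^a,\ \varphi'\in E^b).
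$$
For a word $u$ of weight $n$, we have $\sigma_n(L_u)=L_{\bar u}$ and $\sigma_n(R_u)=R_{\bar u}$.

The finite group $G$ is generated as a monoid by the translations, so $G\subseteq E^0$. Its image $\Gamma=\sigma_0(G)$ is a group which spans $M_\circ$. For $n\geq1$, put
$$
G^n=G\cap(1+E^n),\qquad \fg^n=\{\sigma_n(g-1)\mid g\in G^n\},\qquad \fg=\bigoplus_{n\geq1}\fg^n .
$$
Each $G^n$ is a normal subgroup of $G$.

\begin{prop}\label{pp:identity}
The space $\fg$ is a Lie subalgebra of $\End(A_+)$, and it is stable under conjugation by $\Gamma$. It satisfies the weak identity
\begin{equation}\label{eq:sym}
\sum_{\pi\in\mathbb{S}_q}z_{\pi(1)}\cdots z_{\pi(q)}=0 .
\end{equation}
\end{prop}

\begin{proof}
We have $\sigma_0(g)=1$ for $g\in G^1$. The formulas
\begin{align*}
gh-1&=(g-1)+(h-1)+(g-1)(h-1),\\
g^{-1}h^{-1}gh-1&=g^{-1}h^{-1}\big((g-1)(h-1)-(h-1)(g-1)\big)
\end{align*}
show that $\fg^n$ is an $\FF_p$-subspace and that $[\fg^a,\fg^b]\subseteq\fg^{a+b}$. Stability under $\Gamma$ follows from the normality of $G^n$.

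By Lemma~\ref{lem:filt}(\ref{it:nil}), every $g\in G^1$ is unipotent. So it has $p$-power order, and $(g-1)^q=g^q-1=0$. Let $g_i=1+\delta_i\in G^{n_i}$ for $1\leq i\leq q$, and put $n=n_1+\dots+n_q$. With products taken in increasing order, we get
$$
0=\sum_{J\subseteq\{1,\dots,q\}}(-1)^{q-|J|}\Big(\prod_{i\in J}(1+\delta_i)-1\Big)^q .
$$
Expand the right hand side as a noncommutative polynomial in the $\delta_i$. By inclusion and exclusion, only the terms involving all the $\delta_i$ remain. Those of length $q$ are the products $\delta_{\pi(1)}\cdots\delta_{\pi(q)}$, each occurring once. The longer ones lie in $E^{n+1}$. Applying $\sigma_n$ gives Eq.~\eqref{eq:sym} for homogeneous elements of $\fg$, which suffices by multilinearity.
\end{proof}

An operator $L_{\bar u}$ need not belong to $\fg$. The next proof shows that it does so up to a factor from $\Gamma$ and up to products, and that no operators of higher level are needed for this.

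\begin{prop}\label{pp:adapted}
The Lie algebra $\fg$ is adapted.
\end{prop}

\begin{proof}
Let $u$ be a word of weight $n\geq1$ and level at most $k$. Let $y_i-t(y_i)$, for $1\leq i\leq n$, be the labels of its leaves of weight one. For $J\subseteq\{1,\dots,n\}$, let $u_J$ be the word obtained from $u$ by replacing the $i$-th of these labels by $t(y_i)$ for every $i\notin J$. It has weight $|J|$ and the same level as $u$. Let $x_J\in Q$ be the element obtained by further replacing the $i$-th label by $y_i$ for every $i\in J$. By multilinearity, $x_J=\sum_{I\subseteq J}u_I$. Put
$$
h_J=L_{x_J}L_{x_\emptyset}^{-1}\in G,\qquad \lambda_J=L_{u_J}L_{x_\emptyset}^{-1}\in E^{|J|},\qquad \kappa=\sigma_0(L_{x_\emptyset})\in\Gamma .
$$
Then
\begin{equation}\label{eq:sum}
h_J=\sum_{I\subseteq J}\lambda_I,\qquad \sigma_{|J|}(\lambda_J)=L_{\bar u_J}\kappa^{-1}\in M_k .
\end{equation}

Fix a linear order on the nonempty subsets of $\{1,\dots,n\}$ which extends inclusion. All products indexed by subsets will be taken in this order. Define elements $g_J=1+\delta_J$ of $G$ recursively by
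$$
h_J=\prod_{\emptyset\neq I\subseteq J}g_I .
$$
Expanding the product writes $h_J$ as the sum of the terms $\delta_{\mathcal F}=\prod_{I\in\mathcal F}\delta_I$, over all families $\mathcal F$ of nonempty subsets of $J$. Group these families according to their union, and compare with Eq.~\eqref{eq:sum}. By M\"obius inversion, $\lambda_J$ is the sum of the $\delta_{\mathcal F}$ over the families with union $J$. Separating the families which have $J$ as a member, we obtain, for $J\neq\emptyset$,
\begin{equation}\label{eq:cover}
\lambda_J=\Big(\prod_{\emptyset\neq I\subsetneq J}g_I\Big)\,\delta_J+\sum_{J\notin\mathcal F,\ \bigcup\mathcal F=J}\delta_{\mathcal F}.
\end{equation}

We prove by induction on $|J|$ that $\delta_J\in E^{|J|}$ and that $\gamma_J:=\sigma_{|J|}(\delta_J)$ lies in $\fg_k$. Assume this for the proper nonempty subsets of $J$. Then the product in front of $\delta_J$ in Eq.~\eqref{eq:cover} lies in $G^1$. Each $\delta_{\mathcal F}$ in the sum lies in $E^{|J|}$, and it lies in $E^{|J|+1}$ unless $\mathcal F$ is a partition of $J$. Hence $\delta_J\in E^{|J|}$, and
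$$
\gamma_J=L_{\bar u_J}\kappa^{-1}-\sum_{\mathcal F}\prod_{I\in\mathcal F}\gamma_I ,
$$
where $\mathcal F$ runs over the partitions of $J$ into at least two blocks. The right hand side lies in $M_k$. Since $g_J\in G^{|J|}$, we also have $\gamma_J\in\fg$. This completes the induction.

Taking $J=\{1,\dots,n\}$, we find $L_{\bar u}\in\gamma_J\kappa+(M_k^+)^2$. The Lie algebra $\fg_k$ is stable under conjugation by $\Gamma$, and $\Gamma$ spans $M_\circ$. Therefore
$$
M_\circ L_{\bar u}M_\circ\subseteq\fg_kM_\circ+(M_k^+)^2 .
$$
The same argument applies to $R_{\bar u}$. Now Eq.~\eqref{eq:adapted} follows from Lemma~\ref{lem:basic}(\ref{it:gen}).
\end{proof}

\subsection{The number of rounds}

\begin{theorem}\label{thm:rounds}
With the above notation, $Q=S_{q+1}$.
\end{theorem}

\begin{proof}
By Propositions~\ref{pp:identity} and~\ref{pp:adapted} and Theorem~\ref{thm:level}, we have $A=A^{(q+1)}$. So each $\Lambda^n$ is spanned, modulo $\Lambda^{n+1}$, by values of words of level at most $q+1$. By Lemma~\ref{lem:filt}(\ref{it:nil}), these values span $\Lambda$. By Lemma~\ref{lem:filt}(\ref{it:val}), we get $\FF_pQ=\FF_pS_{q+1}$, and hence $Q=S_{q+1}$.
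\end{proof}

\section{Multiplication groups and the restricted Burnside problem}\label{sec:rbp}

We now combine Theorem~\ref{thm:rounds} with the solution of the restricted Burnside problem for groups. We first bound the order of a quasigroup in terms of its quotient by a $p$-congruence, and then produce such congruences in nilpotent loops.

\subsection{Extensions by $p$-congruences}

We use the following two results on finite solvable groups.

\begin{theorem}\label{thm:groups}
\begin{enumerate}
\item\label{it:zel} {\rm(\cite{Ze1,Ze2,HH})} For all positive integers $r$ and $e$, there is an integer $b(r,e)$ which bounds the order of every finite solvable group of exponent dividing $e$ generated by at most $r$ elements.
\item\label{it:hh} {\rm(\cite{HH}; see also~\cite{Sha})} The Fitting height of a finite solvable group is bounded in terms of its exponent.
\end{enumerate}
\end{theorem}

\begin{prop}\label{pp:ext}
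Let $Q$ be a finite quasigroup generated by $m$ elements, such that $\Mlt(Q)$ is solvable of exponent dividing $e$. Let $\theta$ be a $p$-congruence on $Q$ with $|Q/\theta|\leq N$, and let $q$ be the largest power of $p$ dividing $e$. Define
$$
s_0=m+N+N^2,\qquad s_{k+1}=s_0\,b(2s_k,e).
$$
Then $|Q|\leq s_{q+1}$.
\end{prop}

\begin{proof}
Choose a set $T$ of representatives for $\theta$, and let $Y$ consist of the given generators together with $T$ and $TT$. Then $|S_0|=|Y|\leq s_0$. If $|S_k|\leq s_k$, then the group $G_k$ in Eq.~\eqref{eq:rounds} is generated by at most $2s_k$ elements. By Theorem~\ref{thm:groups}(\ref{it:zel}), we get $|S_{k+1}|\leq|G_k|\,|Y|\leq s_{k+1}$. We conclude by Theorem~\ref{thm:rounds}.
\end{proof}

\subsection{Nilpotent loops}

The {\bf center} $Z(Q)$ of a loop $Q$ consists of the elements which commute and associate with all elements. It is an abelian group, and its subgroups are normal subloops. For $z\in Z(Q)$, the permutation $L_z=R_z$ is central in $\Mlt(Q)$. The loop is {\bf nilpotent} if its upper central series $1=Z_0\subseteq Z_1\subseteq\cdots$ reaches $Q$. The following lemma goes back to Bruck~\cite{Br1}, and we include its short proof.

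\begin{lemma}\label{lem:nilp}
Let $K$ be a normal subloop of a finite nilpotent loop $Q$. The kernel of $\Mlt(Q)\to\Mlt(Q/K)$ is solvable, and every prime divisor of its order divides $|K|$. In particular, $\Mlt(Q)$ is solvable.
\end{lemma}

\begin{proof}
We use induction on $|K|$, the case $K=1$ being trivial. Let $K\neq1$, and let $i$ be the least index such that $C:=K\cap Z_i\neq1$. Then $Q$ embeds in $Q/K\times Q/Z_{i-1}$, and the image of $C$ is central there. So $C\subseteq Z(Q)$.

An element of the kernel of $\Mlt(Q)\to\Mlt(Q/C)$ preserves each coset of $C$ and commutes with the $L_z$ for $z\in C$. Hence it acts on each coset as the multiplication by an element of $C$. So this kernel embeds in a direct power of the abelian group $C$. Now apply the induction hypothesis to $K/C$ in $Q/C$. The last assertion is the case $K=Q$.
\end{proof}

\subsection{The bound on the order}

\begin{theorem}\label{thm:main}
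For all positive integers $m$ and $e$, there is an integer $F(m,e)$ with the following property. Let $Q$ be a finite quasigroup generated by $m$ elements, such that the exponent of $\Mlt(Q)$ divides $e$. Assume that one of the following conditions holds:
\begin{enumerate}
\item\label{it:pp} $e$ is a prime power;
\item\label{it:nl} $Q$ is a nilpotent loop.
\end{enumerate}
Then $|Q|\leq F(m,e)$.
\end{theorem}

\begin{proof}
Put $G=\Mlt(Q)$. In case~(\ref{it:pp}), the group $G$ is a $p$-group. By Example~\ref{ex:kernel}, Proposition~\ref{pp:ext} applies with $N=1$.

In case~(\ref{it:nl}), the group $G$ is solvable by Lemma~\ref{lem:nilp}. Let $\ell$ be the least length of a series of normal subgroups of $G$ whose factors have prime power order. By Theorem~\ref{thm:groups}(\ref{it:hh}), and since only the primes dividing $e$ occur, $\ell$ is bounded in terms of $e$. So it suffices to bound $|Q|$ in terms of $m$, $e$ and $\ell$. We do this by induction on $\ell$. If $\ell=0$, then $Q$ is trivial.

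Let $\ell>0$, and let $P$ be the first nontrivial term of such a series. It is a normal $p$-subgroup for some prime $p$ dividing $e$. The translations permute the orbits of $P$ on $Q$, so these orbits are the classes of a congruence $\theta$. The class $K$ of the identity is a normal subloop of $p$-power order. By Lemma~\ref{lem:nilp} and Example~\ref{ex:kernel}, $\theta$ is a $p$-congruence.

The loop $Q/\theta=Q/K$ is nilpotent and $m$-generated, and its multiplication group is a quotient of $G/P$. By induction, its order is bounded in terms of $m$, $e$ and $\ell-1$. Proposition~\ref{pp:ext} now bounds $|Q|$.
\end{proof}

As for groups, the theorem can be restated in terms of finite quotients. Here infinite quasigroups are regarded as algebras with the product and the two divisions.

\begin{coro}
Let $Q$ be a finitely generated quasigroup such that $\Mlt(Q)$ has finite exponent $e$.
\begin{enumerate}
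\item If $e$ is a prime power, then $Q$ has a largest finite quotient. In particular, $Q$ is finite if it is residually finite.
\item If $Q$ is a loop, then it has a largest finite nilpotent quotient.
\end{enumerate}
\end{coro}

\begin{proof}
The multiplication group of a quotient of $Q$ is a quotient of $\Mlt(Q)$. So the quotients in question have bounded order, by Theorem~\ref{thm:main}. Since $Q$ is finitely generated, it has only finitely many congruences of bounded index. The intersection of the relevant ones gives the required quotient.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} does not contain the results of~\cite{Gr,Na,GSZ}. Those assume only a bound on the orders of the elements, and they require the Moufang identity. The nilpotency in case~(\ref{it:nl}) is used to see that $\Mlt(Q)$ is solvable and that the orbits of a normal $p$-subgroup form a $p$-congruence. We do not know whether it can be dropped.
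\end{remark}

\section{Lie multiplication algebras and the Kurosh problem}\label{sec:kurosh}

Theorem~\ref{thm:level} also applies to algebras which do not come from quasigroups. Let $B$ be an algebra over $\bfk$ generated by a set $Y$. Its {\bf Lie multiplication algebra} $\fL(B)$ is the Lie subalgebra of $\End(B)$ generated by all the $L_u$ and $R_u$. We let $B^{(k)}$ be the span of the values of the trees of level at most $k$ with leaves labeled in $Y$.

\begin{theorem}\label{thm:alg}
If $\fL(B)$ satisfies a nontrivial multilinear Lie identity of degree $d$, then $B=B^{(d+1)}$.
\end{theorem}

\begin{proof}
Let $A$ be the subalgebra of $B[z]=B\otimes\bfk[z]$ generated by $X=Yz$. It is graded by the degree in $z$, and $A_0=0$. Let $\fg$ be the adapted Lie algebra of Example~\ref{ex:lie}. Its elements of degree $n$ are restrictions of operators $\gamma z^n$ with $\gamma\in\fL(B)$. Expanding the commutators in the given identity yields a nonzero multilinear associative polynomial, which is therefore a weak identity for $\fg$. By Theorem~\ref{thm:level}, we have $A=A^{(d+1)}$. Now put $z=1$.
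\end{proof}

We recall a theorem of Zelmanov~\cite[Theorem~1.1]{Ze3}. Let a Lie algebra satisfy a polynomial identity and be generated by finitely many elements. If these elements and all their iterated commutators are ad-nilpotent, then the Lie algebra is nilpotent. Theorem~\ref{thm:alg} carries this result over to arbitrary algebras, with no assumption of finite generation on $\fL(B)$.

\begin{coro}
Let $B$ be generated by a finite set $Y$, and suppose that $\fL(B)$ satisfies a polynomial identity. Suppose that the operators $L_u$ and $R_u$, where $u$ runs over the products of elements of $Y$, are nilpotent, and that so are all their iterated commutators. Then $B$ is nilpotent, and hence finite-dimensional.
\end{coro}

\begin{proof}
Form the Lie algebra $\fL(B)\ltimes B$, in which $B$ is an abelian ideal. It satisfies a polynomial identity. The nilpotent operators in $\fL(B)$ and the elements of $B$ are ad-nilpotent in it.

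Suppose that $B^{(k)}$ is finite-dimensional, as it is for $k=0$. Choose finitely many products $u$ of elements of $Y$ which span it. By Zelmanov's theorem, the Lie subalgebra generated by $Y$ and the corresponding $L_u$ and $R_u$ is nilpotent. So there is an integer $N_k$ such that every product of $N_k$ of these operators annihilates $Y$. By Lemma~\ref{lem:path}, $B^{(k+1)}$ is finite-dimensional. Thus $N_k$ exists for every $k$.

After linearizing the identity of $\fL(B)$, Theorem~\ref{thm:alg} gives $B=B^{(k)}$ for some $k$. For this $k$, every product of $N_k$ multiplication operators annihilates $Y$. Hence a tree with leaves labeled in $Y$ has value zero as soon as it has a path with $N_k$ side trees. This is the case for all trees with at least $2^{N_k}$ leaves.
\end{proof}

\section*{Appendix: two families of loops}

These examples justify the claims made in the Introduction. In both, $V$ is an algebra over $\FF_2$ with basis $e_1,\dots,e_n$. We put $e_{n+1}=0$ and write $x=\sum x_ie_i$. The loop $Q$ is the set $V$ with the product
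$$
x\circ y=x+y+xy .
$$
Its translations are affine maps with unitriangular linear part, so they are bijective. Its identity element is $0$.

\subsection*{{\rm A.1.} The number of rounds}

Let $q\geq4$ be a power of two and let $n=q-1$. Define $e_ie_i=e_{i+1}$, and $e_ie_j=0$ for $i\neq j$. Then
$$
L_x(y)=R_x(y)=x+y+\sum_i x_iy_ie_{i+1}.
$$
The group $\Mlt(Q)$ embeds in the group of unitriangular matrices of size $q$ over $\FF_2$, so its exponent divides $q$.

We have $e_i\circ e_i=e_{i+1}$, and $e_i\circ y=e_i+y$ for $y$ in the span of $e_{i+1},\dots,e_n$. Hence $Q$ is generated by the single element $e_1$. On the other hand, the subdiagonal entries of the linear parts define a homomorphism from $\Mlt(Q)$ onto $\FF_2^{\,n-1}$, sending $L_x$ to $(x_1,\dots,x_{n-1})$. So $\Mlt(Q)$ needs at least $q-2$ generators.

Take the congruence with one class, $T=\{0\}$ and $Y=\{0,e_1\}$. By induction, $S_k$ lies in the span of $e_1,\dots,e_{k+1}$. Thus $S_{q-3}\neq Q$, and the number $q+1$ in Theorem~\ref{thm:rounds} cannot be replaced by $q-3$.

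\subsection*{{\rm A.2.} Left translations alone}

Let $n$ be arbitrary. Define $e_ie_1=e_{i+1}$, and $e_ie_j=0$ for $j>1$. Each left translation has the form
$$
y\mapsto y+a+y_1b,\qquad a,b\in V,\quad b_1=0 .
$$
These maps form a group. The square of such a map is $y\mapsto y+a_1b$, so this group has exponent dividing $4$.

We show by induction on $n$ that $Q$ is generated by $e_1$. For $n\leq2$, this follows from $e_1\circ e_1=e_2$. Let $n\geq3$. The element $e_n$ is central. By induction, the subloop $P$ generated by $e_1$ maps onto $Q/\langle e_n\rangle$, so it contains an element $x\in\{e_{n-1},\,e_{n-1}+e_n\}$. Since
$$
x\circ e_1=(e_1\circ x)\circ e_n ,
$$
we get $e_n\in P$, and hence $P=Q$.

Thus there are one-generated nilpotent loops of every order $2^n$ whose left translations generate a group of exponent dividing $4$.

\end{document}
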